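\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\GQ}{G_{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Hl}{H^1_{\mathrm{loc}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fq}{\mathfrak q}
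\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fy}{\mathfrak y}

\title{On the local-global divisibility over modular Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a positive integer and let $p\geq5$ be a prime with $p^2\nmid N$. We prove that the Tate--Shafarevich group of $J_0(N)$ is $p$-divisible in the Weil--Ch\^atelet group, which answers Cassels' question for these Jacobians at these primes. We also prove that a rational point of $J_0(N)$ that is locally divisible by $p^n$ is globally divisible by $p^n$ up to torsion. Nothing is assumed on the dimension, on the Hecke ring or on the rational points of order $p$. Under a congruence condition on the prime factors of $N$ we obtain the full local-global principle, also for the ${\rm GL}_2$-type subvarieties attached to newforms.

Examples show that the torsion term cannot be removed, and that for every $p\geq 5$ Cassels' question has a negative answer for a variety isogenous to some $J_0(N)$ with $N$ squarefree.
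\end{abstract}

\section{Introduction}

Consider an abelian variety $A$ over a number field $k$ and a positive integer $m$. We study two questions on division by $m$. The first is due to Dvornicich and Zannier, the second goes back to Cassels.

\bigskip\noindent P{\small ROBLEM}: \emph{(1) If a point of $A(k)$ lies in $mA(k_v)$ for almost every place $v$, does it lie in $mA(k)$? (2) Is $\Sh(A/k)$ contained in $mH^1(k,A)$?}

\bigskip
It is enough to consider prime powers $m=p^n$, and one cohomology group controls both questions. Let $Y$ be a discrete module over the absolute Galois group $G_k$. Call a continuous cocycle $Z\colon G_k\to Y$ \emph{locally trivial} if $Z_g\in(g-1)Y$ for every $g$. The classes of such cocycles form a group $\Hl(k,Y)$. These cocycles factor through $\mathrm{Gal}(k(Y)/k)$, so this is the group introduced in \cite{DZ}. Write $\Sh^1(k,Y)$ for the group of classes that vanish at every place.

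\begin{pro}\label{known}
\emph{(a) \cite[Section 2]{DZ}} A class of $H^1(k,A[m])$ that vanishes at almost every place lies in $\Hl(k,A[m])$.

\emph{(b) \cite[Theorem 3]{Cr}} Let $A^\vee$ be the dual of $A$. Then $\Sh(A^\vee/k)\subseteq mH^1(k,A^\vee)$ if and only if $\Sh^1(k,A[m])$ maps into the maximal divisible subgroup of $\Sh(A/k)$.
\end{pro}

For elliptic curves over $\Q$ both answers are positive when $p\geq5$ (see \cite{PRV}, \cite{CS}, \cite{LW}). For a fixed abelian variety they are positive when $p$ is large \cite{CS}. On the other hand, Creutz \cite{Cr} found for every $p$ an abelian variety over $\Q$ for which (2) fails.

The closest results in higher dimension are those of Gillibert and Ranieri. In \cite{GR1} they consider $\GL_2$-type varieties of dimension $d$ with cyclotomic determinant. They take a prime $p\geq3d+1$ that is unramified in the endomorphism field, does not divide the index of the endomorphism ring, and satisfies $k\cap\Q(\zeta_p)=\Q$. They show that if $\Hl(k,A[p^n])\neq0$, then an isogenous variety has a point of order $p$ over an extension of bounded degree. In \cite{GR2} they prove a similar result for abelian surfaces. These theorems say nothing when the torsion point exists, so they give a uniform bound for $p$ only through the uniform boundedness conjecture.

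Here we work at the primes where the torsion point does exist. Every simple $\GL_2$-type variety over $\Q$ with totally real endomorphism field is an isogeny factor of some modular Jacobian $J_0(N)$ (see \cite{Ri}, \cite{KW}). These Jacobians have unbounded dimension, and for each $p$ infinitely many of them have a rational point of order $p$. Nevertheless we have the following result.

\begin{thm}\label{main}
Let $N$ be a positive integer and let $p\geq5$ be a prime such that $p^2\nmid N$. For every $n$ the natural map
\[
\Hl(\Q,J_0(N)[p^n])\longrightarrow H^1(\Q,J_0(N)[p^\infty])
\]
is zero.
\end{thm}

\begin{cor}\label{cassels}
Let $N$ and $p$ be as in Theorem \ref{main}, and put $J=J_0(N)$. For every $n$:
\begin{enumerate}
\item $\Sh(J/\Q)\subseteq p^nH^1(\Q,J)$;
\item a point of $J(\Q)$ that lies in $p^nJ(\Q_v)$ for almost every $v$ lies in $p^nJ(\Q)+J(\Q)_{\rm tors}$.
\end{enumerate}
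\end{cor}

For squarefree $N$ this covers every $p\geq5$, the same range as for elliptic curves. For a newform $f$ of weight $2$ on $\Gamma_0(N)$, let $A_f\subseteq J_0(N)$ be the associated abelian subvariety. Its dual is the optimal quotient attached to $f$.

\begin{thm}\label{factors}
Let $N$ and $p$ be as in Theorem \ref{main}. Suppose that at most one prime factor of $N$, counted with multiplicity, is congruent to $1$ modulo $p$. Let $A$ be $J_0(N)$ or one of the varieties $A_f$. Then $\Hl(\Q,A[p^n])=0$ for every $n$. Hence, for $m=p^n$, question (1) has a positive answer for $A$ and question (2) has a positive answer for $A^\vee$.
\end{thm}

The next theorem shows that the torsion term in Corollary \ref{cassels} is necessary, and that the corollary does not extend to the isogeny class of $J_0(N)$.

\begin{thm}\label{sharp}
\begin{enumerate}
\item The Jacobian $J_0(341^2)$ has a rational torsion point that is divisible by $5$ over $\Q_v$ for every $v\neq11,31$, but not over $\Q$.
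\item For every prime $p\geq5$ there are a squarefree $N$ and an abelian variety $A$, isogenous to $J_0(N)$ over $\Q$, such that $\Sh(A/\Q)\not\subseteq pH^1(\Q,A)$.
\item For $m=5$, each of the questions (1) and (2) has a negative answer for some abelian threefold over $\Q$.
\end{enumerate}
\end{thm}

We do not obtain a bound for $p$ that is valid for all $\GL_2$-type varieties of a given dimension. We also leave open the primes $2$ and $3$ and the case $p^2\mid N$.

Let us describe the method and its sources. At an Eisenstein maximal ideal, the \'etale part of the $p$-power torsion is an injective module over the Hecke ring. We use this to reduce a locally trivial class to a linear form on a quotient of a group ring. We then show that this form comes from a coboundary, by computing the Hecke ring modulo its reducibility ideal at every level (Proposition \ref{red}).

The use of a Galois element of order dividing $p-1$ comes from \cite{GR1} and \cite{GR2}. The use of Atkin--Lehner involutions in place of the operators $U_\ell$ is Ohta's \cite{Oh}. For reducibility ideals see \cite{BC} and \cite{CE}. For squarefree $N$, the relation (\ref{steinberg}) and the deformation-theoretic counterpart of our ring $\cB$ are in \cite{WWE}; at prime level the corresponding quotient of the Hecke ring is computed in \cite{Wa}. Proposition \ref{mult} is a twisted form of a theorem of Vatsal \cite{Va}. We deduce it from the unbounded denominators theorem \cite{CDT}, which is applied to covers of modular curves in a similar way in \cite{CLN} and \cite{RT}.

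The paper is organized as follows. Section \ref{sec2} splits $J_0(N)[p^\infty]$ into suitable pieces. Section \ref{sec3} reduces to the Eisenstein pieces and describes them. Section \ref{sec4} gives the algebraic criteria and proves Theorem \ref{factors}. Section \ref{sec5} proves Theorem \ref{main} and Corollary \ref{cassels}, and Section \ref{sec6} proves Theorem \ref{sharp}.

\section{Definitions and basic properties of modular Jacobians}\label{sec2}

From now on $p\geq5$ and $p^2\nmid N$. Put $X=X_0(N)$ and $J=J_0(N)$. The letter $\ell$ denotes a prime dividing $N$, and $r$ a prime not dividing $N$; either may equal $p$. We write $\chi$ for the $p$-adic cyclotomic character, and $G_v\supseteq I_v$ for a decomposition group and its inertia group. Let $\cX$ be the Deligne--Rapoport model of $X$ over $\Z_p$ \cite{DR}. It is smooth if $p\nmid N$. Otherwise it is semistable, with two components exchanged by $w_p$. In both cases $\mathrm{Pic}^0(\cX)$ is the identity component of the N\'eron model of $J$.

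For $\ell\,\|\,N$ choose a sign $\varepsilon_\ell$ and put $e_\ell=(1+\varepsilon_\ell w_\ell)/2$. For $\ell^2\mid N$ let $\beta_\ell\colon X\to X_0(N/\ell)$ be the map $z\mapsto\ell z$, of degree $\ell$, and put $e_\ell=1-\ell^{-1}\beta_\ell^*\beta_{\ell*}$. On $q$-expansions, this last operator deletes the coefficients $a_n$ with $\ell\mid n$. The $e_\ell$ are idempotents of $\mathrm{End}_\Q(J)\otimes\Z_p$. They commute with one another and with the $T_r$, and all these operators are self-adjoint for the Weil pairing. Put $e=\prod_\ell e_\ell$.

For $\ell^2\mid N$ we have $(1-e_\ell)J[p^\infty]\simeq J_0(N/\ell)[p^\infty]$. By induction on $N$, it is therefore enough to prove our results on $J$ for the summands $eJ[p^\infty]$, for every choice of signs. Each $A_f[p^\infty]$ lies in one of these summands.

Let $\cM$ be the module of forms $f$ of weight $2$ on $\Gamma_0(N)$ with $q$-expansion in $\Z_p[[q]]$ and $ef=f$. Let $\cS\subseteq\cM$ be the submodule of cusp forms. If $\omega$ is the dualizing sheaf, the $q$-expansion principle gives
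\begin{equation}\label{qexp}
\cS=eH^0(\cX,\omega),\qquad \cM=eH^0(\cX,\omega(\mathrm{cusps})).
\end{equation}
When $p\mid N$ we use here that these forms are eigenvectors of $w_p$. Let $\widetilde\T$ and $\T$ be the $\Z_p$-algebras generated by the $T_r$ acting on $\cM$ and on $\cS$. For squarefree $N$ the next lemma is due to Ohta \cite{Oh}.

\begin{lem}\label{duality}
If $f\in\cM$ and $p\mid a_n(f)$ for all $n\geq1$ prime to $N$, then $f\in p\cM$. Consequently the pairing $(h,f)\mapsto a_1(hf)$ identifies $\widetilde\T$ with $\Hom(\cM,\Z_p)$ and $\T$ with $\Hom(\cS,\Z_p)$.
\end{lem}

\begin{proof}
We use three facts on forms modulo $p$ of level prime to $p$.
\begin{enumerate}
\item[(A)] A form of weight $2$ or $p+1$ with expansion in $\F_p[[q^p]]$ is zero. Indeed a non-zero form with such an expansion has filtration divisible by $p$ \cite{Ka}, while here the filtration would be $2$ or $p+1$.
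\item[(B)] A form on $\Gamma_0(L)$ with expansion in $\F_p[[q^\ell]]$, where $\ell\mid L$, equals $g(q^\ell)$ for a form $g$ on $\Gamma_0(L/\ell)$ (\cite[II, Lemma 5.9]{Ma}, \cite[Section 2.1]{Oh}).
\item[(C)] If $p\mid N$, the reduction $\bar f$ of $f$ is a form of weight $p+1$ on $\Gamma_0(N/p)$ (see \cite{Se}). It is the restriction of $f$ to one component of the special fibre, multiplied by the Hasse invariant. So it is still an eigenvector of the $w_\ell$ with $\ell\,\|\,N$, $\ell\neq p$.
\end{enumerate}
Let $P$ be a minimal set of primes $\ell\,\|\,N$ such that $a_n(\bar f)=0$ whenever $n\geq1$ has no prime factor in $P$. Such a set exists because $ef=f$. Suppose that $P\neq\emptyset$ and choose $\ell\in P$, taking $\ell=p$ if possible. Delete from $\bar f$ the coefficients whose index is divisible by a prime of $P\setminus\{\ell\}$. This raises the level only at those primes, and gives a form $f'$ with expansion in $\F_p[[q^\ell]]$.

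If $\ell=p$, then $f'=0$ by (A). If $\ell\neq p$, then $f'=g(q^\ell)$ by (B). As $f'$ is an eigenvector of $w_\ell$, the series $g(q)$ is proportional to $g(q^\ell)$, hence constant. In both cases $\ell$ can be removed from $P$, a contradiction. So $P=\emptyset$, and $\bar f=0$ by (A).

Since $a_n(f)=a_1(T_nf)$ for $n$ prime to $N$, the map $\widetilde\T\to\Hom(\cM,\Z_p)$ is surjective. If $h$ is in its kernel, then $a_n(hf)=a_1(hT_nf)=0$ for all such $n$ and all $f$, so $h=0$. The same argument applies to $\T$.
\end{proof}

Fix a maximal ideal $\fm$ of $\T$ and put
\[
R=\T_\fm,\qquad \Lambda=\big(e\varprojlim J[p^n]\big)_\fm,\qquad M=\Lambda\otimes\Q_p/\Z_p .
\]
The ring $R$ is reduced, and by Lemma \ref{duality} the module $\Lambda\otimes\Q_p$ is free of rank $2$ over $R\otimes\Q_p$. The action of $\GQ$ has determinant $\chi$, and $\Fr_r$ has trace $T_r$ for $r\neq p$. In particular all traces lie in $R$. The module $eJ[p^\infty]$ is the direct sum of the modules $M$ as $\fm$ varies.

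\section{Reduction to the Borel case and structure of the Tate module}\label{sec3}

Let $\bar\rho\colon\GQ\to\GL_2(R/\fm)$ be the semisimple residual representation. The first lemma is the argument of \cite[Section 3]{GR1}.

\begin{lem}\label{irred}
If $\bar\rho$ is irreducible, then $\Hl(\Q,Y)=0$ for every finite $R[\GQ]$-submodule $Y$ of $M$.
\end{lem}

\begin{proof}
Suppose that the image of $\bar\rho$ contains no scalar other than $1$. Then it contains no conjugate of $\mathrm{SL}_2(\F_p)$, so by Dickson's classification it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The determinant gives a cyclic quotient of order $p-1\geq4$, so the image is cyclic. It then preserves the eigenlines of complex conjugation, which is absurd.

Thus some $\bar\rho(g)$ is a scalar different from $1$. The prime-to-$p$ part of $g$ acts on $\Lambda$ as its Teichm\"uller lift $z\in R$. The unit $z-1$ kills $H^1(\mathrm{Gal}(\Q(Y)/\Q),Y)$.
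\end{proof}

Until the end of Section \ref{sec5} we assume that $\bar\rho$ is reducible. Every eigenform belonging to $\fm$ is then ordinary at $p$. This is automatic if it is new at $p$, and follows from \cite[Theorem 2.6]{Ed} otherwise. Hence $\bar\rho=\alpha\oplus\alpha^{-1}\bar\chi$, with $\alpha$ unramified at $p$.

Choose $\sigma\in I_p$ that acts on $\Lambda$ with order prime to $p$ and such that $t=\chi(\sigma)$ has order $p-1$. Then $\Lambda=\Lambda_1\oplus\Lambda_0$, where $\sigma$ acts by $t$ on $\Lambda_1$ and trivially on $\Lambda_0$. The group $I_p$ acts by $\chi$ on $\Lambda_1$ and trivially on $\Lambda/\Lambda_1$. The projector onto $\Lambda_0$ is
\[
\varpi=(\sigma-t)/(1-t)\in\Z_p[\GQ].
\]
We decompose $M=M_1\oplus M_0$, and every submodule of $M$, in the same way. For $g\in\Z_p[\GQ]$ write
\[
g=\begin{pmatrix}a_g&b_g\\ c_g&d_g\end{pmatrix},\qquad b_g\colon\Lambda_0\to\Lambda_1,\quad c_g\colon\Lambda_1\to\Lambda_0 .
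\]
Each $\Lambda_i\otimes\Q_p$ has rank one over $R\otimes\Q_p$. So $a_g$ and $d_g=\mathrm{tr}(\varpi g)$ are elements of $R$, and both $c_gb_h$ and $b_hc_g$ are multiplication by $d_{gh}-d_gd_h\in R$. These elements generate the \emph{reducibility ideal} $\fr$. For $g\in\GQ$ we have $d_g\equiv\alpha(g)$ modulo $\fm$, so $\fr\subseteq\fm$.

The map $\psi(g)=d_g\bmod\fr$ is a character of $\GQ$, unramified at $p$. We have $a_gd_g-c_gb_g=\chi(g)$. If $p\nmid N$, we also have $T_p=d_g+p/d_g$ for a Frobenius element $g\in G_p$. It follows that the $d_g$ generate $R$ as a $\Z_p$-algebra, and that
\begin{equation}\label{Tr}
T_r\equiv\psi(\Fr_r)+r\,\psi(\Fr_r)^{-1}\pmod\fr\qquad\text{for all }r\nmid N .
\end{equation}
Since $d_gd_h=d_{g\varpi h}$, every element of $R$ is $d_x$ for some $x\in\Z_p[\GQ]$.

Put $S=S_1\cup S_2$, where
\[
S_1=\{\ell\equiv1\ (\mathrm{mod}\ p):\ \ell\,\|\,N,\ \varepsilon_\ell=-1\},\qquad S_2=\{\ell\equiv1\ (\mathrm{mod}\ p):\ \ell^2\mid N\}.
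\]
Let $\ell\,\|\,N$, $\ell\neq p$. The representation of an eigenform that is old at $\ell$ is unramified at $\ell$. For a form that is new at $\ell$, the restriction to $G_\ell$ is an extension of $\nu$ by $\nu\chi$, where $\nu$ is unramified and $\nu(\Fr_\ell)=-\varepsilon_\ell$. In particular
\begin{equation}\label{steinberg}
(g-\chi(g))(\tau-1)=0\text{ on }\Lambda\qquad(\ell\in S_1,\ g\in G_\ell,\ \tau\in I_\ell).
\end{equation}
Moreover, \emph{if $\alpha=1$, then $\psi$ is unramified outside $S$}. Indeed $\psi$ has pro-$p$ image, so it can ramify only at primes $\ell\equiv1\pmod p$. If such an $\ell$ has $\ell\,\|\,N$ and $\varepsilon_\ell=1$, then no eigenform belonging to $\fm$ is new at $\ell$, because $\bar\rho(\Fr_\ell)=1$.

\begin{lem}\label{inj}
There is an isomorphism of $R$-modules $M_0\simeq\Hom_{\Z_p}(R,\Q_p/\Z_p)$. Moreover $M_1$ is the generic fibre of a $p$-divisible subgroup of multiplicative type of $\mathrm{Pic}^0(\cX)$.
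\end{lem}

\begin{proof}
The formal group of $\mathrm{Pic}^0(\cX)$ is $p$-divisible, since $J$ is semistable at $p$. Let $\mathcal G$ be its summand cut out by $e$ and $\fm$. By (\ref{qexp}) and Lemma \ref{duality}, $\mathrm{Lie}\,\mathcal G\simeq R$.

The Tate module of $\mathcal G$ is a saturated $R[G_p]$-submodule of $\Lambda$, and after tensoring with $\Q_p$ it has no non-zero unramified quotient. So it is contained in $\Lambda_1$. The height of $\mathcal G$ is at least its dimension, which is the rank of $\Lambda_1$. Hence the Tate module is $\Lambda_1$, and $\mathcal G$ is of multiplicative type. Then $\Lambda_1$ and $\mathrm{Lie}\,\mathcal G$ become isomorphic $R$-modules over the completion of $\Z_p^{\rm ur}$, so $\Lambda_1\simeq R$.

The element $\sigma$ multiplies the Weil pairing by $t$. Therefore $\Lambda_0$ and $\Lambda_1$ are isotropic, and $\Lambda_0\simeq\Hom(\Lambda_1,\Z_p)$.
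\end{proof}

We fix such an isomorphism and view the elements of $M_0$ as linear forms on $R$. Put
\[
W=\{m\in M_1:\ c_gm=0\text{ for all }g\in\GQ\}.
\]
This is an $R[\GQ]$-submodule of $M$, on which $g$ acts by $a_g$. To study it we use the theorem of Calegari, Dimitrov and Tang \cite[Theorem 1.0.1]{CDT}: a holomorphic modular form for a subgroup of finite index of $\mathrm{SL}_2(\Z)$, with expansion in $\Z[[q]]$, is modular for a congruence subgroup.

\begin{pro}\label{mult}
Suppose that $W\neq0$. Then $N$ is squarefree, exactly one prime $\ell_0\mid N$ has $\varepsilon_{\ell_0}=-1$, we have $\ell_0\equiv1\pmod p$, and $W[p]\simeq\mu_p$. Moreover $W\cap(\tau-1)M=0$ for every $\tau$ in an inertia group at a prime different from $p$.
\end{pro}

\begin{proof}
Pull back the dual of the isogeny $J\to J/W[p]$ along the Abel--Jacobi map based at $\infty$. We obtain a geometrically connected \'etale cover $X'\to X$ over $\Q$, with a rational point $\infty'$ above $\infty$. Over $\overline\Q$ it is Galois, with elementary abelian $p$-group. By Lemma \ref{inj}, $W[p]$ extends to a finite flat subgroup of multiplicative type of $\mathrm{Pic}^0(\cX)$. So $X'$ extends to a torsor over $\cX$ under the Cartier dual of that subgroup \cite[6.2.1]{Ra}, that is, to a finite \'etale cover of $\cX$.

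For every prime $v$, the Tate curve maps the open disc $|q|<1$ over $\mathbb C_v$ to $X$. The cover $X'$ splits over this disc. For $v\neq p$ this is because a disc has no non-trivial $\mu_p$-torsor. For $v=p$ it is because the disc maps into a single residue class of $\cX$.

Let $h\in\Q(X')$ be integral over $\Z[j]$, and consider its expansion at $\infty'$ in $\Q((q))$. For every $v$ this expansion converges on $0<|q|_v<1$. Since $|j|_v=|q|_v^{-1}$, it satisfies $|q^kh|_v\leq1$ there, for some $k$ independent of $v$. So $h\in\Z((q))$. We multiply $h$ by a power of the discriminant form and apply \cite{CDT}: the function $h$ is invariant under a congruence subgroup.

Such functions generate $\Q(X')$, so the subgroup $\Gamma'\subseteq\Gamma_0(N)$ defining $X'$ is a congruence subgroup. It contains $-1$ and all parabolic elements of $\Gamma_0(N)$. By Wohlfahrt's theorem \cite{Wo} it contains $\Gamma(N)$, and hence $\Gamma_1(N)$. Thus $W[p]$ lies in the $p$-torsion of the Shimura subgroup, which is
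\[
\Hom((\Z/N\Z)^*,\mu_p)=\bigoplus_{\ell\equiv1\ (p)}\Sigma_\ell,\qquad\Sigma_\ell=\Hom((\Z/\ell\Z)^*,\mu_p)\simeq\mu_p .
\]
If $\ell^2\mid N$, this whole group comes from level $N/\ell$ through $\beta_\ell^*$, so $e_\ell$ kills it. If $N$ is squarefree, $w_\ell$ acts as $-1$ on $\Sigma_\ell$ and as $1$ on the other summands. This proves the first assertion, with $W[p]=\Sigma_{\ell_0}$.

Now let $\tau$ lie in an inertia group at $\ell\neq p$; the primes not dividing $N$ need no argument. The group $(\tau-1)M$ is contained in the toric part of $M$ at $\ell$. If it meets $W$ non-trivially, it contains $\Sigma_{\ell_0}$. For $\ell\neq\ell_0$ this is impossible, since Frobenius acts by $-\ell$ on the toric part and by $\ell$ on $\mu_p$. For $\ell=\ell_0$, a generator of $\Sigma_{\ell}$ would extend to a line bundle of order $p$ on the Deligne--Rapoport model over $\Z_\ell^{\rm ur}$. After a finite extension of the base, the normalization of that model in $X'$ would then be \'etale. But $X'$ lies between $X$ and the curve of level $\Gamma_1(\ell)\cap\Gamma_0(N)$, and the model of the latter has only one point above each supersingular point \cite[V.2]{DR}.
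\end{proof}

\section{Some algebraic criteria and proof of Theorem \ref{factors}}\label{sec4}

Define $\lambda\colon M\to\Q_p/\Z_p$ by $\lambda(m)=(\varpi m)(1)$. To a cocycle $Z$ with values in $M$ we attach the function $F(g)=\lambda(Z_g)$, extended linearly to $\Z_p[\GQ]$. The cocycle relation gives
\begin{equation}\label{Fx}
F(x(g-1))=\lambda(xZ_g),\qquad F(x\varpi(g-1))=(\varpi Z_g)(d_x)
\end{equation}
for $x\in\Z_p[\GQ]$ and $g\in\GQ$. The coboundary of an element $m\in M_0$ vanishes at $\sigma$, and its function is $g\mapsto m(d_g-1)$.

\begin{lem}\label{Fzero}
Let $Z\colon\GQ\to M$ be a locally trivial cocycle with $Z_\sigma=0$ and $F=0$. Then $Z=0$.
\end{lem}

\begin{proof}
By (\ref{Fx}) we have $\varpi Z_g=0$ for all $g$. Then $c_hZ_g=\varpi(Z_{hg}-Z_h)=0$, so $Z$ takes values in $W$. We may assume that $W\neq0$.

By Proposition \ref{mult}, the inertia groups outside $p$ act trivially on $W$, and $Z$ vanishes on them. The action on $W$ is abelian and $I_p$ acts by $\chi$, so all of $\GQ$ acts by $\chi$. In particular $\alpha=1$. Thus $Z$ takes values in a finite direct sum of groups $\mu_{p^k}$, and the class of each component is the Kummer class of some power $p^j$.

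If $p\mid N$, then $\varepsilon_p=1$, and an eigenform new at $p$ would give $\alpha(\Fr_p)=-1$. So every eigenform belonging to $\fm$ comes from a level prime to $p$, and is ordinary. Let $K=\Q_p^{\rm ur}$. By Serre--Tate theory, $K(M)$ is contained in the field obtained from $K$ by adjoining all $p$-power roots of all units. The cocycle $Z$ is locally trivial, so it vanishes on the Galois group of this field. The maps $K^*/K^{*p^i}\to K(\mu_{p^\infty})^*/K(\mu_{p^\infty})^{*p^i}$ are injective. Kummer theory therefore shows that $p^j$ has a $p^k$-th root in this field only if $p^k\mid j$.

Hence $Z_g=(g-1)w$ for some $w\in W$. Finally $(t-1)w=Z_\sigma=0$, so $w=0$.
\end{proof}

Let $Y$ be a finite $R[\GQ]$-submodule of $M$, and let $\fq$ be the annihilator of $Y_0$. By Lemma \ref{inj} and Pontryagin duality,
\begin{equation}\label{Y0}
Y_0=\Hom(R/\fq,\Q_p/\Z_p).
\end{equation}
Let $G$ be the image of $\GQ$ in $\mathrm{Aut}(Y)$. Let $B\subseteq\Hom(Y_0,Y_1)$ and $C\subseteq\Hom(Y_1,Y_0)$ be the $R$-modules generated by the $b_g$ and by the $c_g$. Denote by $U^+$, $D$ and $U^-$ the subgroups of upper unipotent, diagonal and lower unipotent elements of $G$.

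\begin{lem}\label{iwahori}
We have $G=U^+DU^-$.
\end{lem}

\begin{proof}
In $\mathrm{End}(Y)$, the set $\mathfrak n=\left(\begin{smallmatrix}\fm&B\\ C&\fm\end{smallmatrix}\right)$ is a nilpotent ideal of the algebra $\left(\begin{smallmatrix}R&B\\ C&R\end{smallmatrix}\right)$. Put $P_i=1+\mathfrak n^i$ and $G^i=G\cap P_i$. Let $H_t$, $H_1$ and $H_{1/t}$ be the upper unipotent, diagonal and lower unipotent subgroups of $P_1$. Each $H_s$ is an abelian $p$-group, on which conjugation by $\sigma$ is $h\mapsto h^s$. The three values of $s$ are distinct modulo $p$, because $p\geq5$. The group $P_i/P_{i+1}$ is central in $P_1/P_{i+1}$, and it is the direct sum of the images of the three groups $H_s\cap P_i$.

Fix $s$, and for $g\in P_1$ put
\[
\pi_s(g)=\prod_{j=0}^{p-2}(\sigma^jg\sigma^{-j})^{s^{-j}/(p-1)}.
\]
The map $\pi_s$ preserves each $G^i$, is the identity on $H_s$, and induces on $P_i/P_{i+1}$ the projection onto the $s$-eigenspace. For $u\in H_s$ and $h\in P_k$ we have $\pi_s(uh)\equiv u\,\pi_s(h)$ modulo $P_{k+1}$. So $\pi_s$ maps $H_sP_k$ into $H_sP_{k+1}$. Iterating $\pi_s$, we see that every $s$-eigenvector of $G^i/G^{i+1}$ lifts to $G^i\cap H_s$.

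It follows that $|G^1|=|U^+|\,|D\cap P_1|\,|U^-|$. The product map is injective, so $G^1=U^+(D\cap P_1)U^-$. Finally $G/G^1$ is abelian and the order of $\sigma$ is prime to $|G^1|$. So every coset of $G^1$ contains an element commuting with $\sigma$, that is, an element of $D$.
\end{proof}

\begin{pro}\label{criterion}
If $\alpha\neq1$, then $\Hl(\Q,Y)=0$. If $\alpha=1$, every class of $\Hl(\Q,Y)$ contains a cocycle $Z$ such that $Z_\sigma=0$ and $F(g)$ depends only on the image of $d_g$ in $R/(\fr+\fq)$.
\end{pro}

\begin{proof}
Let $Z\colon G\to Y$ be locally trivial. We may assume that $Z_\sigma=0$, and then $Z_{\sigma g\sigma^{-1}}=\sigma Z_g$. By Lemma \ref{Fzero} we may also assume that $Y_0\neq0$.

For $u\in U^+$ we have $Z_u\in(u-1)Y\subseteq Y_1$. Likewise $Z$ maps $U^-$ into $Y_0$, and so it is a homomorphism on $U^-$. Conjugating by $\sigma$ gives $t^{-1}Z_u=Z_u$, hence $Z$ vanishes on $U^-$. Therefore, if $g=u^+\delta u^-$ as in Lemma \ref{iwahori}, then $F(g)=F(\delta)$. Note also that $d_g=d_\delta$ in $R/\fq$.

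Suppose that $\alpha\neq1$. There is $\delta_0\in D$ of order prime to $p$ such that $d_{\delta_0}-1$ is a unit. We may assume that $Z$ vanishes on $\langle\sigma,\delta_0\rangle$, whose order is prime to $p$. As $D$ is abelian, $Z_\delta$ is fixed by $\sigma$ and $\delta_0$ for every $\delta\in D$, so it is zero. Thus $F=0$, and Lemma \ref{Fzero} applies.

Suppose that $\alpha=1$. The $d_g$ form a $p$-subgroup $\mathcal D$ of $(R/\fq)^*$, which generates the ring $R/\fq$. If $\delta\in D$ and $d_\delta=1$, then $Z_\delta\in(\delta-1)Y\subseteq Y_1$, and so $F(\delta\delta')=F(\delta')$ for all $\delta'\in D$. Hence $F(g)=f(d_g)$ for a function $f$ on $\mathcal D$.

Conjugation by $\delta\in D$ multiplies the off-diagonal entries of $U^\pm$ by $d_\delta^{\mp2}$, up to an element of $\Z_p^*$. Every element of $\mathcal D$ is a square, so these entries form $R$-modules. By Lemma \ref{iwahori} these modules contain $b_g/d_g$ and $c_g/d_g$, so they are $B$ and $C$.

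Take $y\in\mathcal D$, $b\in B$ and $c\in C$. We can now find $g\in G$ with bottom row $(c,y)$, and $u\in U^+$ with entry $b$. Then $d_{gu}=y+cb$, and
\[
f(y+cb)-f(y)=\lambda(gZ_u)=\lambda(cZ_u).
\]
The right-hand side does not depend on $y$. The products $cb$ generate $(\fr+\fq)/\fq$ additively. So for $i\in(\fr+\fq)/\fq$ the difference $f(y+i)-f(y)$ is defined, independent of $y$, and additive in $i$. By (\ref{Y0}) this additive function extends to an element $m\in Y_0$. Subtracting the coboundary of $m$ from $Z$ gives the required cocycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
The hypothesis on $N$ passes to its divisors. So by Section \ref{sec2} it is enough to show that $\Hl(\Q,Y)=0$ for every finite $R[\GQ]$-submodule $Y$ of $M$. By Lemma \ref{irred} and Proposition \ref{criterion}, we may assume that $\alpha=1$ and take $Z$ as in that proposition. If $S=\emptyset$, then $\psi=1$, so $F=0$ and $Z=0$.

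Otherwise $S=S_1=\{\ell\}$, and the image of $\psi$ is generated by $\psi(\tau)$ for some $\tau\in I_\ell$. Put $y=d_\tau-1\in R/(\fr+\fq)$. We have $(\tau-1)^2=0$ by (\ref{steinberg}), and $Z_\tau\in(\tau-1)Y$. Hence $d_{\tau^k}=1+ky$ in $R/(\fr+\fq)$, and $F(\tau^k)=kF(\tau)$. In particular $ky=0$ implies $kF(\tau)=0$. So there is $m\in\Hom(R/(\fr+\fq),\Q_p/\Z_p)\subseteq Y_0$ with $m(y)=F(\tau)$. Then $F(g)=m(d_g-1)$ for all $g$, and by Lemma \ref{Fzero} the cocycle $Z$ is the coboundary of $m$. The last assertion follows from Proposition \ref{known}.
\end{proof}

\section{The reducibility ideal and proof of Theorem \ref{main}}\label{sec5}

Assume that $\alpha=1$ and $S\neq\emptyset$. For $\ell\in S$ let $u\mapsto[u]_\ell$ be the projection of $(\Z/\ell\Z)^*$ onto its maximal $p$-quotient $\Delta_\ell$. Put $\Delta=\prod_{\ell\in S}\Delta_\ell$ and $[u]=\prod_{\ell\in S}[u]_\ell$. Let $g\mapsto[g]$ be the character $\GQ\to\Delta$ with $[\Fr_r]=[r]$. Define
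\[
\cB=\Z_p[\Delta]\big/\big(([g]-\chi(g))([\tau]-1):\ \ell\in S_1,\ g\in G_\ell,\ \tau\in I_\ell\big).
\]
This is a local ring with an augmentation $\cB\to\Z_p$, whose kernel we denote by $\fa$. The character $\psi$ factors through $\Delta$, and by (\ref{steinberg}) it induces a surjection $\cB\to R/\fr$.

\begin{pro}\label{red}
We have $R/\fr=\cB/(\Theta)$ for an element $\Theta\in\cB$ with non-zero augmentation.
\end{pro}

For the proof we need an Eisenstein series with coefficients in $\cB$.

\begin{lem}\label{eis}
There is $\cE\in\cM\otimes_{\Z_p}\cB$ such that $a_1(\cE)=1$ and $T_r\cE=([r]+r[r]^{-1})\cE$ for all $r\nmid N$.
\end{lem}

\begin{proof}
Put $L=\prod_{\ell\in S_1}\ell\prod_{\ell\in S_2}\ell^2$. For a function $\varphi$ on $(\Z/L\Z)^2$ put
\[
E(\varphi)=\sum_{u,v\geq1}\varphi(u,v)\,v\,q^{uv}.
\]
Let $\xi$ and $\eta$ be even Dirichlet characters modulo $L_1$ and $L_2$, with $L_1L_2=L$, and with $\xi$ non-principal if $L_2=1$. Then $E(\xi(u)\eta(v))$ is the non-constant part of a holomorphic form of weight $2$ on $\Gamma_1(L)$. This form has character $\xi\eta$ and $T_r$-eigenvalue $\xi(r)+r\eta(r)$ (see \cite[Section 4.7]{Mi}).

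Let $\mathcal L$ be the lattice of integer-valued functions in the complex span of these products $\xi(u)\eta(v)$. For $\varphi\in\mathcal L$ let $\widetilde E(\varphi)$ be the form with non-constant part $E(\varphi)$. Its constant term is rational, and it is $p$-integral by fact (A). We get a map $\widetilde E\colon\mathcal L\otimes\cB\to M_2(\Gamma_1(L),\Z_p)\otimes\cB$ such that
\begin{equation}\label{heckephi}
\langle r\rangle\widetilde E(\varphi)=\widetilde E(\varphi(ru,rv)),\qquad T_r\widetilde E(\varphi)=\widetilde E\big(\varphi(ru,v)+r\varphi(u,rv)\big).
\end{equation}
Again by (A), an element of the target is determined by its non-constant part.

For $\ell\in S_1$ put $y_\ell(u)=[u]_\ell-1$ if $\ell\nmid u$, and $y_\ell(u)=0$ otherwise. Let $\fy_\ell$ be the ideal of $\cB$ generated by these elements. The relations defining $\cB$ give
\begin{equation}\label{rels}
\fy_\ell^2=0,\qquad(\ell-1)\fy_\ell=0,\qquad\Big(\prod_{\ell'\in S\setminus\{\ell\}}[\ell]_{\ell'}-1\Big)\fy_\ell=0 .
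\end{equation}
Define
\[
\varphi_\ell(u,v)=\begin{cases}\mathbf 1_{\ell\nmid v}+y_\ell(u)-y_\ell(v)&\text{if }\ell\in S_1,\\ \mathbf 1_{\ell\nmid uv}\,[u]_\ell[v]_\ell^{-1}&\text{if }\ell\in S_2.\end{cases}
\]
A set of primes used as a subscript will denote the product over that set.

We have $\varphi_S\in\mathcal L\otimes\cB$. Indeed, for $\ell\in S_1$ let $\gamma$ generate $\Delta_\ell$, and let $k(u)$ be the integer of least absolute value with $[u]_\ell=\gamma^{k(u)}$. Then $y_\ell(u)=(\gamma-1)k(u)$. The function $k$ is even and has sum zero, so it is a combination of non-principal even characters.

Put $\kappa_\ell=\mathbf 1_{\ell\mid v}-\mathbf 1_{\ell\mid u}$. For $k$ prime to $\ell$ we have
\begin{equation}\label{scale}
\varphi_\ell(u,kv)=[k]_\ell^{-1}\varphi_\ell(u,v),\qquad\varphi_\ell(ku,v)=[k]_\ell\,\varphi_\ell(u,v)+y_\ell(k)\kappa_\ell(u,v),
\end{equation}
where the last term is absent for $\ell\in S_2$. We claim that
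\begin{equation}\label{claim}
\fy_V\cdot E(\kappa_U\varphi_{S\setminus V})=0\qquad\text{whenever }\emptyset\neq U\subseteq V\subseteq S_1 .
\end{equation}
We argue by descending induction on $V$. Fix $\ell\in U$ and put $\varphi'=\kappa_{U\setminus\{\ell\}}\varphi_{S\setminus V}$. Then
\[
E(\kappa_\ell\varphi')(q)=E\big(\ell\varphi'(u,\ell v)-\varphi'(\ell u,v)\big)(q^\ell).
\]
Let $x=[\ell]_{S\setminus V}$. By (\ref{scale}), the function on the right is $(\ell x^{-1}-x)\varphi'$ plus terms in $\fy_{U'}\,\kappa_{(U\setminus\{\ell\})\cup U'}\,\varphi_{S\setminus(V\cup U')}$, with $\emptyset\neq U'\subseteq S_1\setminus V$. By induction $\fy_V$ kills the series attached to these terms. By (\ref{rels}) it kills $\ell-1$ and $x-1$. This proves (\ref{claim}).

From (\ref{scale}), and (\ref{claim}) with $U=V$, we get $E(\varphi_S(ru,v))=[r]E(\varphi_S)$. By (\ref{heckephi}), the form $\cE_0=\widetilde E(\varphi_S)$ is fixed by the diamond operators and has the required eigenvalues. So it is a Katz form on $\Gamma_0(L)$ over $\cB$. As $6L$ is invertible, Katz forms of weight $2$ on $\Gamma_0(L)$ and on $\Gamma_1(L)$ are the sections of $\Omega^1(\mathrm{cusps})$ on the respective curves. This sheaf has no $H^1$, so these spaces commute with base change. Hence $\cE_0\in M_2(\Gamma_0(L),\Z_p)\otimes\cB$.

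The operator $e$ maps $M_2(\Gamma_0(L),\Z_p)$ into $\cM$; when $p\mid N$, note that $w_pf=pf(q^p)$ for $f$ of level prime to $p$. Modulo $\fa$, the form $\cE_0$ has $w_\ell$-eigenvalue $-1$ for $\ell\in S_1$, and its level is prime to the other $\ell\,\|\,N$. So the augmentation of $a_1(e\cE_0)$ is a power of $1/2$, and we can take $\cE=e\cE_0/a_1(e\cE_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
We denote also by $\fm$ the preimage of $\fm$ in $\widetilde\T$, which is generated by $p$ and the $T_r-1-r$. Put $\widetilde R=\widetilde\T_\fm$ and $\fc=\ker(\widetilde R\to R)$. By Lemma \ref{duality},
\begin{equation}\label{cdual}
\fc=\Hom((\cM/\cS)_\fm,\Z_p).
\end{equation}
Lemma \ref{eis} gives a ring homomorphism $\Phi\colon\widetilde R\to\cB$, $h\mapsto a_1(h\cE)$. By (\ref{Tr}), its composite with $\cB\to R/\fr$ is the natural map, so it kills $\fc$. Conversely $\Phi$ induces a map $R\to\cB/\Phi(\fc)\cB$. By Chebotarev's theorem this map sends $\mathrm{tr}(g)$ to $[g]+\chi(g)[g]^{-1}$. So it sends $d_g=\mathrm{tr}(\varpi g)$ to $[g]$, and it kills $\fr$. Therefore
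\[
R/\fr=\cB/\Phi(\fc)\cB .
\]
The augmentation of $\cE$ has eigenvalues $1+r$, so it is not a cusp form. By (\ref{cdual}), $\Phi(\fc)\not\subseteq\fa$. It remains to prove that $\fc$ is principal.

Let $N'$ be the prime-to-$p$ part of $N$, and let $\mathcal O$ be the ring of integers of $\Q_p(\zeta_{N'})$. The cusps are defined over $\Q(\zeta_{N'})$, and they are disjoint sections of the smooth locus of $\cX_{\mathcal O}$. Let $\mathcal C$ be the summand cut out by $e$ and $\fm$ in the module of cuspidal divisors of degree zero with coefficients in $\Z_p$. By (\ref{qexp}), taking residues gives a Hecke-equivariant isomorphism $(\cM/\cS)_\fm\otimes\mathcal O\simeq\mathcal C\otimes\mathcal O$.

On the cusps $T_r=\Fr_r+r\Fr_r^{-1}$. If $r'\equiv r\pmod{N'}$ and $r'\not\equiv r\pmod p$, then $T_r-T_{r'}=(r-r')\Fr_r^{-1}$. Hence $\GQ$ acts on $\mathcal C$ through elements of $1+\fm\widetilde R$, and in particular through a $p$-group. Since the cusp $\infty$ is rational, $\mathcal C$ is a direct summand of a permutation module. Over $\Z_p$, a summand of a permutation module for a $p$-group is again a permutation module. The number of orbits is the rank of $\mathcal C^{\GQ}$. On this submodule $T_r=1+r$ for all $r$, so its rank is at most one by Lemma \ref{duality}. Thus the dual of $\mathcal C$ is cyclic over $\Z_p[\GQ]$, hence over $\widetilde R$. By (\ref{cdual}) and Nakayama's lemma, $\fc$ is principal.
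\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec2} it is enough to show that a locally trivial cocycle $Z\colon\GQ\to M[p^n]$ is a coboundary in $M$. By Lemma \ref{irred} and Proposition \ref{criterion}, we may assume that $\alpha=1$, that $Z_\sigma=0$, and that $F(g)$ depends only on $\psi(g)$. If $S=\emptyset$, then $F=0$ and $Z=0$. So let $S\neq\emptyset$, and view $F$ as a linear form on $\Z_p[\Delta]$.

Let $\ell\in S_1$, $g\in G_\ell$ and $\tau\in I_\ell$. Since $Z_\tau\in(\tau-1)M$, the formulas (\ref{steinberg}) and (\ref{Fx}) give
\[
F\big(x(g-\chi(g))(\tau-1)\big)=\lambda\big(x(g-\chi(g))Z_\tau\big)=0
\]
for all $x\in\Z_p[\GQ]$. So $F$ is a linear form on $\cB$. We have $[\varpi]=1$, so (\ref{Fx}) becomes
\begin{equation}\label{last}
F([x]([g]-1))=(\varpi Z_g)(d_x)\qquad(x\in\Z_p[\GQ],\ g\in\GQ).
\end{equation}
The ideal $\fr$ is additively generated by the elements $c_{x_1}b_{x_2}$, with $x_1,x_2\in\Z_p[\GQ]$. Such an element is $d_x$ for $x=x_1(1-\varpi)x_2$, and then $[x]=0$. So (\ref{last}) shows that $\varpi Z_g$ kills $\fr$. Next take $x$ with $[x]\in(\Theta)$. Then $d_x\in\fr$, and (\ref{last}) shows that $F$ kills $\Theta\fa$.

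The augmentation of $\Theta$ is not zero, so $\Theta\fa=(\Theta)\cap\fa$. By Proposition \ref{red}, the restriction of $F$ to $\fa$ factors through the image of $\fa$ in $R/\fr$. Extend it to an element $m\in\Hom(R/\fr,\Q_p/\Z_p)\subseteq M_0$. Then $F(g)=m(d_g-1)$ for all $g$. By Lemma \ref{Fzero}, $Z$ is the coboundary of $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cassels}]
By Proposition \ref{known}(a) and Theorem \ref{main}, the group $\Sh^1(\Q,J[p^n])$ maps to zero in $H^1(\Q,J)$. As $J$ is self-dual, Proposition \ref{known}(b) gives the first assertion. For the second, the Kummer class of the point dies in $H^1(\Q,J[p^\infty])$. It is therefore the Kummer class of a point of $J(\Q)[p^\infty]$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

\begin{proof}[Proof of part 1]
Let $p=5$, $L=341=11\cdot31$ and $N=L^2$. Applying $e$ to the newform of level $11$, we see that $5$ and the $T_r-1-r$ generate a maximal ideal $\fm$ of $\T$. Here $\Delta\simeq(\Z/5\Z)^2$ and $\cB=\Z_5[\Delta]$, and $\cE=\sum[u][v]^{-1}vq^{uv}$. In this proof $u$ and $v$ are always prime to $L$.

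We claim that, for every $\delta\neq1$ in $\Delta$, the image of $\Theta$ in $\F_5[\Delta/\langle\delta\rangle]$ is not zero. By (\ref{cdual}), the constant term of $\cE$ at the cusp $1/L$ lies in $\Theta\,\mathcal O[\Delta]$. Up to a unit, this term is $\pi^{-2}$ times the residue at $s=2$ of $\sum a_n(\cE)\zeta^nn^{-s}$, where $\zeta=e^{2\pi i/L}$. The Gauss sums $\sum_{u\bmod L}[u]^k\zeta^u$ are units, because their augmentation is $1$. So, up to a unit, the constant term is
\[
\frac L{\pi^2}\sum_{u\geq1}\frac{[u]^2}{u^2}=\sum_{b=0}^{L-1}B_2(b/L)\sum_{u\bmod L}[u]^2\zeta^{ub},
\]
where $B_2(x)=x^2-x+1/6$.

Group the terms according to $\gcd(b,L)$. If $\gcd(b,L)>1$, their sum is the norm element of $\Delta_{11}$ or $\Delta_{31}$, multiplied by an element whose augmentation is divisible by $5$. So it vanishes modulo $(5,\delta-1)$. The remaining terms give a unit times $\sum_{(b,L)=1}B_2(b/L)[b]^{-2}$.

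We have $B_2(b/L)\equiv b^2-b+1\pmod5$. Let $i$ be the index of $b$ modulo $11$ to the base $2$, and let $j$ be its index modulo $31$ to the base $3$, both taken modulo $5$. Summing $b^2-b+1$ over the twelve integers $0<b<L$ with given $(i,j)$, we find modulo $5$:
\[
\begin{array}{c|ccccc}
i\backslash j&0&1&2&3&4\\\hline
0&1&1&4&0&4\\
1&4&0&4&4&2\\
2&0&4&1&3&2\\
3&0&0&1&4&3\\
4&0&1&2&2&3
\end{array}
\]
The sums along the lines $j=i$, $j=2i$, $j=3i$, $j=4i$, $i=1$ and $j=1$ are $4,4,4,3,4$ and $1$. So each subgroup of order $5$ has a coset with non-zero sum, and the claim follows.

Since $N$ is not squarefree, $W=0$. So all the $b_g$ kill $M_0[\fr]$, and $M_0[\fr]=\Hom(\cB/(\Theta),\Q_5/\Z_5)$ is a Galois submodule on which $\GQ$ acts through $\Delta$. Let $\theta\in5\Z_5$ be the augmentation of $\Theta$. Then $M^{\GQ}=\Hom(\Z_5/\theta\Z_5,\Q_5/\Z_5)$ is a non-zero cyclic direct summand of $J(\Q)[5^\infty]$. A generator $P$ of it is not divisible by $5$ in $J(\Q)$.

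At a place other than $11$ and $31$, the image of the decomposition group in $\Delta$ lies in some $\langle\delta\rangle$ with $\delta\neq1$. It is enough to show that $P$ is divisible by $5$ in $\Hom(\cB/(\Theta,\delta-1),\Q_5/\Z_5)$, that is, that $P$ kills the $5$-torsion of $\cB/(\Theta,\delta-1)$. Suppose that $5z\equiv x\Theta\pmod{\delta-1}$. By the claim $x$ is not a unit, so its augmentation is divisible by $5$. Hence the augmentation of $z$ is divisible by $\theta$, and $P(z)=0$.
\end{proof}

The other two parts rest on a gluing construction. Its local argument is of the same kind as in the examples of \cite{Cr}. Fix distinct primes $\ell_1,\ell_2\not\equiv0,1\pmod p$. Let $K\subseteq\Q^*/\Q^{*p}$ be the plane they span, and let $x_1,x_2,x_3\in K$ be pairwise independent.

For $i=1,2,3$, suppose given an abelian variety $A_i$ over $\Q$ and a Galois submodule $Y_i=\mu_p\otimes V_i$ of $A_i$, where $V_i$ is a non-zero $\F_p$-vector space. Let
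\[
\partial_i\colon(A_i/Y_i)(\Q)\to H^1(\Q,Y_i)=\Q^*\otimes V_i
\]
be the connecting map. We assume that $\partial_i$ maps $(A_i[p]/Y_i)^{\GQ}$ onto $x_i\otimes V_i$. Choose surjections of the $V_i$ onto three distinct lines $L_i$ of $V=\F_p^2$. Let $A$ be the quotient of $A_1\times A_2\times A_3$ by the kernel of $\bigoplus Y_i\to\mu_p\otimes V$. Then $Y=\mu_p\otimes V$ is a submodule of $A$, and $A/Y=\prod A_i/Y_i$.

\begin{lem}\label{glue}
The map $H^1(\Q,Y)\to H^1(\Q,A[p])$ sends $K\otimes V$ into $\Sh^1(\Q,A[p])$. If the image of each $\partial_i$ is exactly $x_i\otimes V_i$, then some element of $K\otimes V$ has non-zero image in $\Sh(A/\Q)$.
\end{lem}

\begin{proof}
The subspaces $x_i\otimes L_i$ die in $H^1(\Q,A[p])$. For every place $v$, the image $K_v$ of $K$ in $\Q_v^*/\Q_v^{*p}$ is cyclic. So at least two of the $x_i$ generate $K_v$, and the $x_i\otimes L_i$ span $K_v\otimes V$. This proves the first assertion. Under the additional hypothesis, the kernel of $H^1(\Q,Y)\to H^1(\Q,A)$ is $\sum x_i\otimes L_i$. It has dimension at most $3$, while $K\otimes V$ has dimension $4$.
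\end{proof}

\begin{proof}[Proof of part 2]
Take $x_i=\ell_1\ell_2^i$. We fix $i$ and construct $A_i$. By Chebotarev's theorem there is a prime $s=s_i\equiv1\pmod p$ modulo which $x_i$ is a $p$-th power and $\ell_1$ is not. The level $\ell_1\ell_2s$ has an odd number of prime factors, and one of them is $1$ modulo $p$. By a theorem of Ribet \cite[Theorem 1.3(1)]{Yo}, there is a newform $f$ of this level with $a_{\ell_1}=a_{\ell_2}=a_s=1$ and with residual representation $1\oplus\bar\chi$ at some prime $\mathfrak p\mid p$.

Let $O$ be the ring of integers of the coefficient field, and put $\F=O/\mathfrak p$. By Ribet's lemma on stable lattices, there is a variety $A'$ isogenous to $A_f$, with an action of $O$ and a non-split exact sequence
\[
0\to\F\to A'[\mathfrak p]\to\F(1)\to0 .
\]
At $\ell_1$, $\ell_2$ and $s$ the reduction is split and purely toric. So at these primes $A'[\mathfrak p]$ has a toric line isomorphic to $\F(1)$, and the local Kummer classes come from the cohomology of that line. The toric line splits the sequence at $\ell_1$ and $\ell_2$, and the connected component splits it at $p$. By Herbrand's theorem, the $\bar\chi^{-1}$-part of the $p$-class group of $\Q(\mu_p)$ is trivial. So $A'[\mathfrak p]$ is ramified at $s$, and the toric line at $s$ is the submodule $\F$.

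Consider a class in the $\mathfrak p$-Selmer group of $A'$. Its image in $H^1(\Q,\F(1))=\Q^*\otimes\F$ is trivial at $s$. It has valuation zero at every prime of good reduction, including $p$ by flatness. So this image lies in $x_i\otimes\F$. If the image is zero, the class comes from a character $\GQ\to\F$ that is unramified outside $s$ and trivial on $G_{\ell_1}$. Such a character is trivial, by the choice of $s$. So the Selmer group embeds in $x_i\otimes\F$.

On the other hand $A'(\Q)[\mathfrak p^\infty]$ is a non-zero cyclic $O$-module. It follows that $A'(\Q)$ is finite, that $\Sh(A'/\Q)[\mathfrak p]=0$, and that a generator of $A'(\Q)[\mathfrak p^\infty]$ maps to a generator of $x_i\otimes\F$.

Put $A_i=A'/A'(\Q)[\mathfrak p^\infty]$, and let $Y_i\simeq\F(1)$ be the image of $A'[\mathfrak p]$. Then $\partial_i$ maps $A_i[\mathfrak p]/Y_i$ onto $x_i\otimes\F$. This is the whole image of $\partial_i$, because $(A_i/Y_i)(\Q)$ is finite and its $\mathfrak p$-primary part is cyclic.

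Lemma \ref{glue} now gives a class of $\Sh^1(\Q,A[p])$ with non-zero image in $\Sh(A/\Q)$. The idempotent defined by the three primes $\mathfrak p$ lies in $\mathrm{End}(A)\otimes\Z_p$. It cuts out a finite direct summand of $\Sh(A/\Q)[p^\infty]$, and this summand contains the image of our class. By Proposition \ref{known}(b), $\Sh(A^\vee/\Q)\not\subseteq pH^1(\Q,A^\vee)$. Finally the $s_i$ are distinct, so $A^\vee$ is an isogeny factor of $J_0(\ell_1\ell_2s_1s_2s_3)$. Its product with a complementary factor has the required property.
\end{proof}

\begin{proof}[Proof of part 3]
Take $p=5$, $\ell_1=2$ and $\ell_2=3$. On the elliptic curve
\[
E_a\colon\ y^2+(1-a)xy-ay=x^3-ax^2
\]
the point $P=(0,0)$ has order $5$. The dual isogeny $E_a/\langle P\rangle\to E_a$ has kernel $\mu_5$, and it maps the $5$-torsion onto $\langle P\rangle$. Its connecting map $E_a(\Q)\to\Q^*/\Q^{*5}$ is given by the function $xy+y-x^2$, whose divisor is $5(P)-5(0)$. This function takes the value $a$ at $-P=(0,a)$. So we may take $A_i=E_{a_i}/\langle P\rangle$ and $x_i=a_i$.

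First let $(a_1,a_2,a_3)=(2,9,12)$. These curves lie in the isogeny classes 38b, 57c and 66c of \cite{Cre}, which have analytic rank zero. By Kolyvagin's theorem their Mordell--Weil and Tate--Shafarevich groups are finite. By Lemma \ref{glue} and Proposition \ref{known}(b), question (2) has a negative answer for the threefold $A^\vee$.

Now let $(a_1,a_2,a_3)=(-4/3,2,9)$. The point $(-2,2)$ of $E_{a_1}$ has class $6$ in $\Q^*/\Q^{*5}$. So a generator $\xi$ of $6\otimes L_1$ dies in $H^1(\Q,A)$, and its image in $H^1(\Q,A[5])$ is the Kummer class of a point $Q\in A(\Q)$. By Lemma \ref{glue}, $Q$ is divisible by $5$ over every completion of $\Q$.

Since $E_{a_i}(\Q)[5]=\langle P\rangle$, the kernel of $H^1(\Q,Y)\to H^1(\Q,A[5])$ is $\sum x_i\otimes L_i$. Reducing modulo $L_1$, we see that this kernel meets $K\otimes L_1$ only in $x_1\otimes L_1$. The classes of $6$ and $4/3$ are independent, so $\xi$ is not in the kernel. Hence $Q\notin5A(\Q)$.
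\end{proof}

\begin{thebibliography}{WWE}
\small
\bibitem[BC]{BC} J. Bella\"iche, G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov, Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025), 627--702.
\bibitem[CE]{CE} F. Calegari, M. Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005).
\bibitem[CLN]{CLN} Z. Chi, S. Liu, P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.
\bibitem[CS]{CS} M. \c Ciperiani, J. Stix, \emph{Weil--Ch\^atelet divisible elements in Tate--Shafarevich groups II: On a question of Cassels}, J. Reine Angew. Math. 700 (2015).
\bibitem[Cre]{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.
\bibitem[Cr]{Cr} B. Creutz, \emph{Locally trivial torsors that are not Weil--Ch\^atelet divisible}, Bull. London Math. Soc. 45 (2013); arXiv:1206.2420.
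\bibitem[DR]{DR} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, 1973.
\bibitem[DZ]{DZ} R. Dvornicich, U. Zannier, \emph{Local-global divisibility of rational points in some commutative algebraic groups}, Bull. Soc. Math. France 129 (2001), 317--338.
\bibitem[Ed]{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem[GR1]{GR1} F. Gillibert, G. Ranieri, \emph{On the local-global divisibility over ${\rm GL}_2$-type varieties}, arXiv:1703.06235.
\bibitem[GR2]{GR2} F. Gillibert, G. Ranieri, \emph{On the local-global divisibility over abelian varieties}, Ann. Inst. Fourier 68 (2018); arXiv:1612.00058.
\bibitem[Ka]{Ka} N. Katz, \emph{A result on modular forms in characteristic $p$}, Lecture Notes in Math. 601, 1977.
\bibitem[KW]{KW} C. Khare, J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. 178 (2009).
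\bibitem[LW]{LW} T. Lawson, C. Wuthrich, \emph{Vanishing of some Galois cohomology groups for elliptic curves}, in: Elliptic curves, modular forms and Iwasawa theory, Springer, 2016.
\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Mi]{Mi} T. Miyake, \emph{Modular forms}, Springer, 1989.
\bibitem[Oh]{Oh} M. Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014).
\bibitem[PRV]{PRV} L. Paladino, G. Ranieri, E. Viada, \emph{On the minimal set for counterexamples to the local-global principle}, J. Algebra 415 (2014), 290--304.
\bibitem[RT]{RT} \emph{Rational torsion of modular Jacobians}, preprint, arXiv:2612.16634.
\bibitem[Ra]{Ra} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES 38 (1970).
\bibitem[Ri]{Ri} K. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in: Modular curves and abelian varieties, Progr. Math. 224, 2004.
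\bibitem[Se]{Se} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Lecture Notes in Math. 350, 1973.
\bibitem[Va]{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).
\bibitem[Wa]{Wa} P. Wake, \emph{The Eisenstein ideal for weight $k$ and a Bloch--Kato conjecture for tame families}, arXiv:2002.02442.
\bibitem[WWE]{WWE} P. Wake, C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021); arXiv:1804.06400.
\bibitem[Wo]{Wo} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. 8 (1964).
\bibitem[Yo]{Yo} H. Yoo, \emph{Non-optimal levels of a reducible mod $\ell$ modular representation}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1409.8342.
\end{thebibliography}

\end{document}
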